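\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\pra}[1]{\left(#1\right)}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{\scshape A short proof of the Voronoi formula on GL(3) with ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhou's Voronoi formula for Maass forms on GL(3) for $\Gamma_0(N)$, in which the modulus of the additive twist is divisible by $N$. One integral of the form against a Gaussian is computed in two ways. The tools are Fourier series, the Fourier transform of $e^{-\pi x^2}$, an identity for $2\times2$ matrices, and the mean value property of eigenfunctions. No formula or estimate for the Whittaker function is needed, and no local functional equation.
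\\
\\
MSC: 11F30 (Primary), 11F55
\end{abstract}

\tableofcontents

\section{Introduction}
Voronoi formulas do for the coefficients of automorphic forms what Poisson summation does for the constant sequence: they exchange a sum twisted by an additive character modulo $c$ for a dual sum. For a form of level $N$, the dual sum depends on the common factors of $c$ and $N$. The two extreme cases, $N\mid c$ and $(c,N)=1$, are called the first and the second scenario in \cite{zhou}. On $\GL_2$ the first scenario is settled by one matrix of $\Gamma_0(N)$ and one Mellin transform.

On $\GL_3$ the formula of level one is due to Miller and Schmid \cite{ms1}, who used automorphic distributions. Goldfeld and Li \cite{gl} then found a proof in the language of Maass forms. The adelic proofs \cite{ms2,it,corbett}, the last of which allows any level and modulus, depend on the local functional equation for $\GL_n\times\GL_1$. K{\i}ral and Zhou \cite{kz} start from the functional equations of all Dirichlet twists, and Jiang and Li \cite{jl} from the global theory of Godement and Jacquet \cite{gj}.

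Our subject is the main theorem of Zhou \cite[Theorem 2.8]{zhou}, which is the first scenario on $\GL_3$. Write $e(x):=\exp(2\pi ix)$, and let $F$ be a Maass form for $\Gamma_0(N)$ with character $\psi$ and coefficients $A_F(m_1,m_2)$. If $N\mid c$, $a\bar a\equiv1\pmod c$ and $m\neq0$, then
\begin{equation}\label{intro}
\sum_{n=1}^\infty A_F(n,m)e\pra{-\frac{n\bar a}{c}}\omega(n)
=c\psi(a)\sum_{m_1\mid cm}\sum_{m_2\neq0}\frac{A_F(m_1,m_2)}{m_1|m_2|}
S\pra{am,m_2;\tfrac{cm}{m_1}}\Omega\pra{\frac{m_1^2m_2}{c^3m}},
\end{equation}
where $\omega$ is a test function and $\Omega$ is its transform (Remark \ref{test}). Theorem \ref{main} states this as an identity of Dirichlet series, with exactly the hypotheses and conclusion of \cite{zhou}. In particular $F$ need not be a Hecke eigenform, and cuspidality is assumed at one cusp only. The second scenario, which \cite{zhou} derives from a different set of axioms, is not considered here.

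Zhou's proof is modelled on \cite{gl}. It inserts the full Fourier--Whittaker expansion into a period of $F$ and takes a double Mellin transform. The gamma factors then come from two substantial quoted results: Bump's double Mellin transform of the Whittaker function \cite{bump}, and the integral of that function against a $K$-Bessel function \cite{stade}. The local functional equation plays the same part in the adelic proofs.

The proof below has no such step. We integrate the period against a Gaussian in five arguments. This weight keeps its shape under Fourier transforms and under changes of variables from $\SL_2$, so the Kloosterman sums appear while we merely update its arguments. At both ends of the calculation the weight reproduces the Whittaker function, and at the same point. That value cancels, and what remains is a theta relation whose gamma factors are products of three Euler integrals. Beyond the definition of $A_F$ and elementary analysis, we quote only the mean value property \eqref{mean}, which holds on every Riemannian symmetric space.

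Several ingredients are borrowed. The period, and the use of the matrix $\diag(1,\sigma)$ in place of a contragredient form, come from \cite{gl,zhou}. The alternation of Fourier transforms with linear fractional transformations goes back to \cite{ms1}. Obtaining gamma factors from a Gaussian on matrices is classical \cite{selberg,gj}. Lemma \ref{reproduce}, which we prove in full, is after a Mellin transform the eigenvalue equation for the Baxter operator of Gerasimov, Lebedev and Oblezin \cite{glo}. Our weight is of the kind that Jacquet, Piatetski-Shapiro and Shalika \cite[(4.2)]{jpss} attach to a Schwartz function in their local theory; see also \cite{sw}. What appears to be new is to carry this weight through the global calculation by means of Lemma \ref{move}, so that no archimedean identity is left to prove.

\section{The first scenario}
\subsection{Background on automorphic forms}\label{background}
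Let $\hh=\SL_3(\R)/\SO_3(\R)$, and let $T$ be the group of matrices $t=\diag(t_1,t_2,t_3)$ with $t_j>0$ and $t_1t_2t_3=1$. A point of $\hh$ is uniquely represented as
$$z=\uu(x_1,x_2,x_3)\,t,\qquad \uu(x_1,x_2,x_3):=\begin{pmatrix}1&x_2&x_3\\&1&x_1\\&&1\end{pmatrix},\quad t\in T.$$
The coordinates of \cite{goldfeld,zhou} are $y_1=t_2/t_3$ and $y_2=t_1/t_2$. We write $\|g\|^2$ for the sum of the squares of the entries of $g$, and put
$$\dd^\times t:=\frac{\dd t_1\dd t_2}{t_1t_2}=\frac{\dd t_2\dd t_3}{t_2t_3},\qquad
\dd\mu:=\frac{t_3}{t_1}\dd^\times t,\qquad
\dd^*z:=\frac{t_3^2}{t_1^2}\dd x_1\dd x_2\dd x_3\dd^\times t.$$
The last is an invariant measure on $\hh$.

The group $\Gamma_0(N)$ consists of the matrices in $\SL_3(\Z)$ with last row congruent to $(0,0,*)$ modulo $N$. Let $\psi$ be a Dirichlet character modulo $N$, and let $F$ be a smooth function on $\hh$ with $F(gz)=\psi(g_{33})F(z)$ for $g\in\Gamma_0(N)$. For integer indices define
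\begin{align*}
P_{l,n}(z)&:=\int_{[0,1]^2}F(\uu(0,x_2,x_3)z)\,e(-lx_2-nx_3)\dd x_2\dd x_3,\\
Q_{n,r}(z)&:=\int_{[0,1]^2}F(\uu(x_1,0,x_3)z)\,e(-nx_3-rx_1)\dd x_1\dd x_3,\\
F_{m_1,m_2}(z)&:=\int_{[0,1]^3}F(\uu(x_1,x_2,x_3)z)\,e(-m_1x_1-m_2x_2)\dd x_1\dd x_2\dd x_3.
\end{align*}
As in \cite{zhou}, we call $F$ a \emph{Maass form} for $\Gamma_0(N)$ with character $\psi$ if
\begin{itemize}
\item $|F|^2$ is integrable over $\Gamma_0(N)\backslash\hh$;
\item $F$ is an eigenfunction of the invariant differential operators on $\hh$ (these are the operators given by the center of the enveloping algebra);
\item $P_{0,0}=Q_{0,0}=0$.
\end{itemize}
The parameters $(\alpha,\beta,\gamma)$, with $\alpha+\beta+\gamma=0$, are such that $F$ has the same eigenvalues as
$$I(z):=y_1^{1-\alpha}y_2^{1+\gamma}=\frac{t_1}{t_3}\,t_1^\gamma t_2^\beta t_3^\alpha.$$
For a form of type $(\nu_1,\nu_2)$ this means $\alpha=1-\nu_1-2\nu_2$ and $\gamma=2\nu_1+\nu_2-1$. The Fourier--Whittaker coefficients are defined, for $m_1m_2\neq0$, by
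\begin{equation}\label{coefficient}
F_{m_1,m_2}(t)=A_F(m_1,m_2)\,\frac{t_1}{t_3}\,W\pra{|m_1|\frac{t_2}{t_3},|m_2|\frac{t_1}{t_2}},
\end{equation}
where $y_1y_2W(y_1,y_2)$ is Jacquet's Whittaker function at $\diag(y_1y_2,y_1,1)$. About $W$ we use only that it is not identically zero, as this definition presupposes.

Suppose that $f$ is an eigenfunction on $\hh$ with the eigenvalues of $I$, and that $g\in\SL_3(\R)$. The mean value property (\cite{selberg}, \cite[Chapter IV, Proposition 2.4]{helgason}) says that the average of $f(g\kappa z)$ over $\kappa\in\SO_3(\R)$ is $f(g)$ times the average of $I(\kappa z)$. Hence, if $\Phi$ is a left $\SO_3(\R)$-invariant function on $\hh$, then
\begin{equation}\label{mean}
\int_\hh f(z)\Phi(g^{-1}z)\dd^*z=f(g)\int_\hh I(z)\Phi(z)\dd^*z
\end{equation}
whenever both integrals converge absolutely.

The next two lemmas are standard.

\begin{lemma}\label{growth}
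For some $R$ we have $F(\uu(x_1,x_2,x_3)t)\ll\|t\|^R$, uniformly in the $x_j$, and $A_F(m_1,m_2)\ll|m_1m_2|^R$.
\end{lemma}
\begin{proof}
Take for $\Phi$ the indicator of a ball $\mathcal B$ about the origin, so small that $\int_{\mathcal B}I\dd^*z\neq0$. Then \eqref{mean} gives $|F(g)|^2\ll\int_{g\mathcal B}|F|^2\dd^*z$. If $\delta\in\Gamma_0(N)$ and $\delta g\mathcal B$ meets $g\mathcal B$, then $g^{-1}\delta g$ is bounded, so there are $O(\|g\|^9\|g^{-1}\|^9)$ such $\delta$. Square integrability now gives $|F(g)|^2\ll\|g\|^9\|g^{-1}\|^9$. The first bound follows on reducing the $x_j$ to $[0,1]$. For the second, choose $t$ in \eqref{coefficient} so that $W$ is evaluated at a fixed point where it is nonzero.
\end{proof}

We abbreviate $P_{l,n}(x,t):=P_{l,n}(\uu(x,0,0)t)$ and $Q_{n,r}(x,t):=Q_{n,r}(\uu(0,x,0)t)$.

\begin{lemma}
For fixed $t$, the following series converge absolutely and uniformly in $x$:
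\begin{align}
P_{m,0}(x,t)&=\sum_{n\neq0}F_{n,m}(t)e(nx),\label{series1}\\
P_{l,n}(x,t)&=\sum_{r\in\Z}\int_0^1Q_{n,r}(v,t)\,e\big((nv+r)x-lv\big)\dd v,\label{series2}\\
Q_{0,m_1}(x,t)&=\sum_{m_2\neq0}F_{m_1,m_2}(t)e(m_2x).\label{series3}
\end{align}
\end{lemma}
\begin{proof}
Put $f_n(x,v):=\int_0^1F(\uu(x,v,x_3)t)e(-nx_3)\dd x_3$. Since
$$\uu(x,v,x_3)=\uu(x,0,x_3)\,\uu(0,v,0)=\uu(0,v,x_3-xv)\,\uu(x,0,0),$$
we have
$$Q_{n,r}(v,t)=\int_0^1f_n(x,v)e(-rx)\dd x,\qquad P_{l,n}(x,t)=\int_0^1f_n(x,v)e(nvx-lv)\dd v.$$
The smooth function $f_n$ has period $1$ in $x$, and its Fourier series gives \eqref{series2}. The function $f_0$ has period $1$ in both variables, and its Fourier coefficients are the $F_{m_1,m_2}(t)$. These vanish for $m_1m_2=0$ because $P_{0,0}=Q_{0,0}=0$. This gives \eqref{series1} and \eqref{series3}.
\end{proof}

Let $\sigma=\smat{a&b\\c&d}$ and $\tau=\smat{A&B\\C&D}$ belong to $\SL_2(\Z)$, with $N\mid c$. The matrices $\diag(1,\sigma)$ and $\diag(\tau,1)$ lie in $\Gamma_0(N)$. For a row $u$ and a column $v$ we have
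$\smat{1&u\\&1}\smat{1&\\&\sigma}=\smat{1&\\&\sigma}\smat{1&u\sigma\\&1}$ and
$\smat{1&\tau v\\&1}\smat{\tau&\\&1}=\smat{\tau&\\&1}\smat{1&v\\&1}$.
Changing variables on $\R^2/\Z^2$, and noting that $\psi(a)\psi(d)=1$, we obtain
\begin{equation}\label{automorphy}
P_{m,0}(z)=\psi(a)P_{am,cm}\big(\diag(1,\sigma)z\big),\qquad
Q_{(n,r)\tau}(z)=Q_{n,r}\big(\diag(\tau,1)z\big).
\end{equation}

\subsection{Gaussian operators}
Fix $k\in\{0,1\}$. Our weight is
$$E(u_1,u_2,u_3;v_1,v_2):=(u_1u_2u_3)^k\exp\big(-\pi(u_1^2+u_2^2+u_3^2+v_1^2+v_2^2)\big).$$
It has three useful properties. First, in each $u_j$ it is a multiple of $h(u):=u^ke^{-\pi u^2}$, whose Fourier transform is $(-i)^kh$. Thus for $\lambda>0$ and real $p,q,\xi$ with $p\neq0$,
\begin{equation}\label{fourier}
\int_\R e(\xi x)\,h\big(\lambda(q-px)\big)\dd x=\frac{(-i)^k}{\lambda|p|}\,e\pra{\frac{\xi q}{p}}h\pra{\frac{\xi}{\lambda p}}.
\end{equation}
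Second, it keeps its shape under the action of $\SL_2(\R)$.

\begin{lemma}\label{move}
Let $\smat{a&b\\c&d}\in\SL_2(\R)$. For $x\in\R$ and $p,q>0$, define $x'\in\R$ and $p',q'>0$ by
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}\begin{pmatrix}p&xq\\&q\end{pmatrix}\in\begin{pmatrix}p'&x'q'\\&q'\end{pmatrix}\SO_2(\R).$$
This change of variables preserves $pq$ and the measure $\frac qp\dd x\frac{\dd p\dd q}{pq}$. For all real $u,v$, the triples
$$\pra{\frac vp,\ u(cx+d)q;\ ucp}\qquad\text{and}\qquad\pra{\frac{v(a-cx')}{p'},\ uq';\ \frac{vc}{q'}}$$
have the same sum of squares, and the same product of the first two entries.
\end{lemma}
\begin{proof}
Put $\zeta=x+ip/q$, $\zeta'=x'+ip'/q'$ and $j=c\zeta+d$. Then $\zeta'=(a\zeta+b)/j$, $p'=p/|j|$ and $q'=q|j|$. So the first assertion is the invariance of hyperbolic area. Since $a-c\zeta'=1/j$, both sums of squares equal $v^2/p^2+u^2q^2|j|^2$, and both products equal $uv(q/p)\Re j$.
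\end{proof}

Third, it reproduces the Whittaker function. For real $y\neq0$ put
$$K_\pm(y):=y^k\int_T\big(t_1^\gamma t_2^\beta t_3^\alpha\big)^{\pm1}\exp\big(-\pi|y|^{2/3}\|t\|^2\big)\dd^\times t.$$

\begin{lemma}\label{reproduce}
Let $m_1m_2\neq0$, and let $w_1,w_2,w_3$ be nonzero real numbers with product $y$. Write $V:=A_F(m_1,m_2)\,W(|m_1w_2/w_3|,|m_2w_1/w_2|)$. Then
\begin{align}
\int_TF_{m_1,m_2}(t)\,E\pra{\frac{w_1}{t_1},\frac{w_2}{t_2},\frac{w_3}{t_3};\frac{m_2t_1}{w_2},\frac{m_1t_2}{w_3}}\dd\mu&=V\,K_-(y),\label{minus}\\
\int_TF_{m_1,m_2}(t)\,E\pra{\frac{t_1}{w_1},\frac{t_2}{w_2},\frac{t_3}{w_3};\frac{m_2w_1}{t_2},\frac{m_1w_2}{t_3}}\dd\mu&=V\,K_+(1/y).\label{plus}
\end{align}
\end{lemma}
\begin{proof}
The polynomial factor of $E$ is the constant $y^k$ or $y^{-k}$, so we may assume that $k=0$ and that all $w_j>0$. Put $w=\diag(w_1,w_2,w_3)$ and $g=y^{-1/3}w\in T$.

Let $f$ be either $F_{m_1,m_2}$ or $I$, and in the latter case read $m_1=m_2=0$. In both cases $f$ has the eigenvalues of $I$, grows polynomially in $\|t\|$, and satisfies $f(z)=e(m_1x_1+m_2x_2)f(t)$. Let $J_-(f)$ and $J_+(f)$ be the integrals in \eqref{minus} and \eqref{plus}, formed with $f$. The entries of $z^{-1}w$ and of $w^{-1}z$ above the diagonal are, respectively,
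$$-\frac{x_2w_2}{t_1},\ -\frac{x_1w_3}{t_2},\ \frac{(x_1x_2-x_3)w_3}{t_1}\qquad\text{and}\qquad
\frac{x_2t_2}{w_1},\ \frac{x_1t_3}{w_2},\ \frac{x_3t_3}{w_1}.$$
Performing the Gaussian integrals in $x_3$, and then in $x_1$ and $x_2$, we find
$$\int_\hh f(z)e^{-\pi\|z^{-1}w\|^2}\dd^*z=\frac{J_-(f)}{w_2w_3^2},\qquad
\int_\hh f(z)e^{-\pi\|w^{-1}z\|^2}\dd^*z=w_1^2w_2\,J_+(f).$$
The convergence is absolute, because the diagonal entries contribute a factor that decays faster than any power of $\|t\|$. Both kernels have the form $\Phi(g^{-1}z)$ required in \eqref{mean}. Hence $J_\pm(f)=f(g)J_\pm(I)/I(g)$. The substitutions $t\mapsto gt^{-1}$ and $t\mapsto gt$ give
$$J_-(I)=\frac{w_3}{w_1}I(g)K_-(y),\qquad J_+(I)=\frac{w_3}{w_1}I(g)K_+(1/y).$$
Finally $\frac{w_3}{w_1}F_{m_1,m_2}(g)=V$ by \eqref{coefficient}.
\end{proof}

\subsection{The left side}
Fix an integer $m\neq0$ and a matrix $\sigma=\smat{a&b\\c&d}\in\SL_2(\Z)$ with $c>0$ and $N\mid c$. Given $y>0$, choose $w_1,w_2,w_3>0$ such that
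$$w_1w_2w_3=y,\qquad W_0:=W\pra{\frac{w_2}{w_3},\frac{|m|w_1}{w_2}}\neq0.$$
This is possible because the second condition involves only ratios. The integral that we compute in two ways is
$$H:=\frac{(-i)^k}{w_3}\int_T\int_\R P_{m,0}(x,t)\,
E\pra{\frac{w_1}{t_1},\frac{w_2}{t_2},\frac{(cx+d)t_3}{cw_3};\frac{mt_1}{w_2},\frac{t_2}{w_3}}t_3\dd x\dd\mu.$$

This integral, and all those derived from it below, converge absolutely for a single reason. In each of them, four arguments of $E$ are fixed nonzero multiples of $t_i,t_i^{-1},t_j,t_j^{-1}$ for some $i\neq j$, and these give decay faster than any power of $\|t\|$. The remaining argument contains $x$ or an index of summation, and its factor $|h|$ has an integral or sum bounded by a power of $\|t\|$. The periods of $F$ are $O(\|t\|^R)$, uniformly in $x$ and in their indices, by Lemma \ref{growth}.

\begin{lemma}\label{left}
We have
$$H=W_0\sum_{n\neq0}A_F(n,m)\,e\pra{-\frac{nd}{c}}K_-(ny).$$
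\end{lemma}
\begin{proof}
Insert \eqref{series1}, and apply \eqref{fourier} with $(p,q)=(-c,d)$ and $\lambda=t_3/(cw_3)$. As $h(-u)=(-1)^kh(u)$, this gives
$$H=\sum_{n\neq0}e\pra{-\frac{nd}{c}}\int_TF_{n,m}(t)\,
E\pra{\frac{w_1}{t_1},\frac{w_2}{t_2},\frac{nw_3}{t_3};\frac{mt_1}{w_2},\frac{t_2}{w_3}}\dd\mu.$$
Now use \eqref{minus} with the triple $(w_1,w_2,nw_3)$.
\end{proof}

\subsection{The right side}
From now on $m_1$ runs over the positive divisors of $cm$. For $C\neq0$ and $m_2\neq0$ we write
$$S(l,n;C):=\sum_{\substack{D\bmod C\\(D,C)=1}}e\pra{\frac{lD+n\bar D}{C}},\qquad \rho:=\frac{m_1^2m_2}{c^3m},$$
where $D\bar D\equiv1\pmod C$.

\begin{lemma}\label{right}
We have
$$H=W_0\,i^kc\psi(a)\sum_{m_1\mid cm}\sum_{m_2\neq0}\frac{A_F(m_1,m_2)}{m_1|m_2|}
S\pra{am,m_2;\tfrac{cm}{m_1}}\frac{|\rho|}{y}K_+\pra{\frac\rho y}.$$
\end{lemma}
\begin{proof}
Apply the first identity of \eqref{automorphy}, and change variables by Lemma \ref{move} for $\sigma$, with $(p,q)=(t_2,t_3)$, $u=1/(cw_3)$ and $v=w_2$. The variable $t_1$ and the measure $t_3\dd x\dd\mu=t_1^{-2}\frac{t_3}{t_2}\dd x\dd^\times t$ are preserved. The second, third and fifth arguments of $E$ change, and we get
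$$H=\frac{(-i)^k\psi(a)}{w_3}\int_T\int_\R P_{am,cm}(x,t)\,
E\pra{\frac{w_1}{t_1},\frac{(a-cx)w_2}{t_2},\frac{t_3}{cw_3};\frac{mt_1}{w_2},\frac{cw_2}{t_3}}t_3\dd x\dd\mu.$$

Next insert \eqref{series2}, and apply \eqref{fourier} with $(p,q)=(c,a)$, $\lambda=w_2/t_2$ and $\xi=cmv+r$. The resulting phase is $e(a\xi/c-amv)=e(ar/c)$. By \eqref{automorphy} with $\tau=\smat{1&1\\&1}$ we have $Q_{cm,r+cm}(v,t)=Q_{cm,r}(v+1,t)$. So replacing $r$ by $r+cm$ has the same effect as replacing $v$ by $v+1$, and the integrals over $[0,1]$ in each class $r\bmod cm$ join into one over $\R$. Writing $x$ for $v$, we obtain
\begin{equation}\label{middle}
H=\frac{(-i)^{2k}\psi(a)}{cw_2w_3}\sum_{r\bmod cm}e\pra{\frac{ar}{c}}H_r,
\end{equation}
where
$$H_r:=\int_T\int_\R Q_{cm,r}(x,t)\,
E\pra{\frac{w_1}{t_1},\frac{(cmx+r)t_2}{cw_2},\frac{t_3}{cw_3};\frac{mt_1}{w_2},\frac{cw_2}{t_3}}t_2t_3\dd x\dd\mu.$$

We repeat these two steps in the upper left corner. Write $cm=m_1C$ and $r=m_1D$ with $m_1=\gcd(cm,r)$, and choose $\tau=\smat{A&B\\C&D}\in\SL_2(\Z)$. Then $Q_{cm,r}(z)=Q_{0,m_1}(\diag(\tau,1)z)$ by \eqref{automorphy}. Use Lemma \ref{move} for $\tau$, with $(p,q)=(t_1,t_2)$, $u=m_1/(cw_2)$ and $v=w_1$; note that $uC=m/w_2$. The variable $t_3$ and the measure $t_2t_3\dd x\dd\mu=t_3^2\frac{t_2}{t_1}\dd x\dd^\times t$ are preserved. This time the first, second and fourth arguments change:
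\begin{align*}
H_r&=\int_T\int_\R Q_{0,m_1}(x,t)\,
E\pra{\frac{(A-Cx)w_1}{t_1},\frac{m_1t_2}{cw_2},\frac{t_3}{cw_3};\frac{Cw_1}{t_2},\frac{cw_2}{t_3}}t_2t_3\dd x\dd\mu\\
&=\frac{(-i)^k}{|C|w_1}\sum_{m_2\neq0}e\pra{\frac{m_2A}{C}}\int_TF_{m_1,m_2}(t)\,
E\pra{\frac{m_2t_1}{Cw_1},\frac{m_1t_2}{cw_2},\frac{t_3}{cw_3};\frac{Cw_1}{t_2},\frac{cw_2}{t_3}}\dd\mu.
\end{align*}
The second line comes from \eqref{series3} and \eqref{fourier}, with $(p,q)=(C,A)$ and $\lambda=w_1/t_1$. By \eqref{plus} with the triple $(Cw_1/m_2,\,cw_2/m_1,\,cw_3)$, the last integral equals $A_F(m_1,m_2)W_0K_+(\rho/y)$.

Substitute this into \eqref{middle}. The sum over $r$ is a sum over $m_1\mid cm$ and over the reduced classes $D\bmod C$. Since $e(ar/c)=e(amD/C)$ and $A\equiv\bar D\pmod C$, the sum over $D$ gives $S(am,m_2;C)$. The remaining constant is
\[\frac{(-i)^{3k}\psi(a)}{c|C|y}=\frac{i^kc\psi(a)}{m_1|m_2|}\cdot\frac{|\rho|}{y}.\qedhere\]
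\end{proof}

\subsection{Gamma factors}
Since $\|t\|^2\geq3$ on $T$, for $|y|\geq1$ we have $|y|^{2/3}\|t\|^2\geq\|t\|^2+3(|y|^{2/3}-1)$. Therefore $K_\pm(y)$ decays faster than any power of $|y|$ as $|y|\to\infty$. Put
$$\Gamma_\pm(s):=\Gamma\pra{\frac{s\pm\alpha}{2}}\Gamma\pra{\frac{s\pm\beta}{2}}\Gamma\pra{\frac{s\pm\gamma}{2}}.$$
The substitution $u_j=y^{1/3}t_j$ splits the Mellin transform of $K_\pm$ into three Euler integrals. For large $\Re s$ it converges absolutely, and
\begin{equation}\label{gamma}
\int_0^\infty K_\pm(y)\,y^s\frac{\dd y}{y}
=\prod_{\eta=\alpha,\beta,\gamma}\int_0^\infty u^{s+k\pm\eta}e^{-\pi u^2}\frac{\dd u}{u}
=\frac18\,\pi^{-\frac32(s+k)}\,\Gamma_\pm(s+k).
\end{equation}

\subsection{The theorem}
\begin{theorem}[Zhou]\label{main}
Suppose that $F$ is a Maass form for $\Gamma_0(N)$ with character $\psi$, in the sense of Section \ref{background}. Let $c>0$, $m\neq0$, $a$ and $\bar a$ be integers with $N\mid c$ and $a\bar a\equiv1\pmod c$. Then
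\begin{align}
\sum_{n=1}^\infty&\frac{A_F(n,m)}{n^s}\,e\pra{-\frac{n\bar a}{c}}\nonumber\\
&=c\pi^{3s-\frac32}\psi(a)\sum_{m_2\neq0}\sum_{m_1\mid cm}\mathsf G(s)\frac{A_F(m_1,m_2)}{m_1|m_2|}
S\pra{am,m_2;\tfrac{cm}{m_1}}\pra{\frac{c^3|m|}{m_1^2|m_2|}}^{-s},\label{voronoi}
\end{align}
where
$$\mathsf G(s):=\frac12\pra{\frac{\Gamma_+(1-s)}{\Gamma_-(s)}+i\sign(mm_2)\frac{\Gamma_+(2-s)}{\Gamma_-(s+1)}}.$$
More precisely, the left side converges absolutely in a right half-plane, the right side converges absolutely in a left half-plane, and the two continue to the same entire function.
\end{theorem}

\begin{proof}
Take $d=\bar a$ and $b=(a\bar a-1)/c$. Cancelling $W_0$ between Lemmas \ref{left} and \ref{right}, we obtain for every $y>0$ the theta relation
\begin{align*}
\theta_k(y)&:=\sum_{n\neq0}A_F(n,m)\,e\pra{-\frac{n\bar a}{c}}K_-(ny)\\
&\phantom{:}=i^kc\psi(a)\sum_{m_1\mid cm}\sum_{m_2\neq0}\frac{A_F(m_1,m_2)}{m_1|m_2|}
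S\pra{am,m_2;\tfrac{cm}{m_1}}\frac{|\rho|}{y}K_+\pra{\frac\rho y}.
\end{align*}
The coefficients grow polynomially by Lemma \ref{growth}. So the first expression decays rapidly as $y\to\infty$, and the second as $y\to0$. Consequently $\Lambda_k(s):=8\int_0^\infty\theta_k(y)y^{s-1}\dd y$ is entire. The series
\begin{align*}
L_k(s)&:=\sum_{n\neq0}\sign(n)^k\frac{A_F(n,m)}{|n|^s}\,e\pra{-\frac{n\bar a}{c}},\\
M_k(s)&:=\sum_{m_1\mid cm}\sum_{m_2\neq0}\sign(mm_2)^k\frac{A_F(m_1,m_2)}{m_1|m_2|}S\pra{am,m_2;\tfrac{cm}{m_1}}|\rho|^s
\end{align*}
converge absolutely for large $\Re s$ and for large $-\Re s$, respectively. In these half-planes we integrate term by term, using \eqref{gamma} and $K_\pm(-y)=(-1)^kK_\pm(y)$. This gives, respectively,
\begin{align*}
\Lambda_k(s)&=\pi^{-\frac32(s+k)}\,\Gamma_-(s+k)\,L_k(s),\\
\Lambda_k(s)&=i^kc\psi(a)\,\pi^{-\frac32(1-s+k)}\,\Gamma_+(1-s+k)\,M_k(s).
\end{align*}
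As $1/\Gamma$ is entire, $L_k$ and $M_k$ continue to entire functions, and
$$L_k(s)=i^kc\psi(a)\,\pi^{3s-\frac32}\,\frac{\Gamma_+(1-s+k)}{\Gamma_-(s+k)}\,M_k(s).$$
The average of this identity over $k=0,1$ is \eqref{voronoi}.
\end{proof}

\begin{remark}\label{test}
The function $\Lambda_k$ is bounded in vertical strips. By Stirling's formula, the last identity and the Phragm\'en--Lindel\"of principle, $L_k$ has polynomial growth there. For $\omega\in C_c^\infty(0,\infty)$, Mellin inversion and a shift of contour therefore give \eqref{intro}, with
$$\Omega(\rho)=\frac1{2\pi i}\int_{\Re s=-s_0}\pi^{3s-\frac32}\,\mathsf G(s)\,|\rho|^s\pra{\int_0^\infty\omega(x)x^{s-1}\dd x}\dd s.$$
Here $s_0$ is large, and the sign in $\mathsf G(s)$ is that of $\rho$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bump} D. Bump, \emph{Automorphic forms on $\GL(3,\R)$}, Lecture Notes in Math. 1083, Springer, 1984.

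\bibitem{corbett} A. Corbett, \emph{Vorono\u{\i} summation for $\GL_n$: collusion between level and modulus}, Amer. J. Math. 143 (2021); arXiv:1807.00716.

\bibitem{glo} A. Gerasimov, D. Lebedev and S. Oblezin, \emph{Baxter operator and Archimedean Hecke algebra}, Comm. Math. Phys. 284 (2008), 867--896; arXiv:0706.3476.

\bibitem{gj} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem{goldfeld} D. Goldfeld, \emph{Automorphic forms and $L$-functions for the group $\GL(n,\R)$}, Cambridge University Press, 2006.

\bibitem{gl} D. Goldfeld and X. Li, \emph{Voronoi formulas on $\GL(n)$}, Int. Math. Res. Not. (2006), Art. ID 86295.

\bibitem{helgason} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{it} A. Ichino and N. Templier, \emph{On the Vorono\u{\i} formula for $\GL(n)$}, Amer. J. Math. 135 (2013), 65--101.

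\bibitem{jpss} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983), 367--464.

\bibitem{jl} D. Jiang and Z. Li, \emph{The Voronoi summation formula for $\GL_n$ and the Godement--Jacquet kernels}, Math. Z. 309 (2025), Paper No. 62; arXiv:2306.02554.

\bibitem{kz} E. M. K{\i}ral and F. Zhou, \emph{The Voronoi formula and double Dirichlet series}, Algebra Number Theory 10 (2016), 2267--2286.

\bibitem{ms1} S. D. Miller and W. Schmid, \emph{Automorphic distributions, $L$-functions, and Voronoi summation for $\GL(3)$}, Ann. of Math. 164 (2006), 423--488.

\bibitem{ms2} S. D. Miller and W. Schmid, \emph{A general Voronoi summation formula for $\GL(n,\Z)$}, arXiv:0912.1065.

\bibitem{selberg} A. Selberg, \emph{Harmonic analysis and discontinuous groups in weakly symmetric Riemannian spaces with applications to Dirichlet series}, J. Indian Math. Soc. 20 (1956), 47--87.

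\bibitem{sw} Z. Shen and H. Wu, \emph{Voronoi--Hankel transforms}, arXiv:2606.04336.

\bibitem{stade} E. Stade, \emph{On explicit integral formulas for $\GL(n,\R)$-Whittaker functions}, Duke Math. J. 60 (1990), 313--362.

\bibitem{zhou} F. Zhou, \emph{The Voronoi formula on $\GL(3)$ with ramification}, arXiv:1806.10786.

\end{thebibliography}

\end{document}
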